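\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calU}{\mathcal U}
\newcommand{\hook}{{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZF}{\mathsf{ZF}}

\begin{document}

\title{Slaloms, Projective Well-Orders and Coanalytic Witnesses}
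\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bergfalk, Fischer and Switzer: consistently, $2^{\aleph_0}=\aleph_2$, the reals have a $\Delta^1_3$ well-order, and $\mathfrak a=\mathfrak u=\mathfrak i=\aleph_1$ with $\Pi^1_1$ witnesses. The model is obtained from $L$ by iterating one kind of finitely branching tree forcing. A pair of reals is coded by adding a function which escapes all constructible slaloms and whose support lies in a set computed from the pair. Neither stationary sets nor localization are needed, and one fusion lemma serves both the coding and the preservation of the witnesses.
\end{abstract}

\maketitle

\section{Introduction}

Well-orders of the reals and maximal families of subsets of $\omega$ owe their existence to the axiom of choice, and there is a long tradition of asking how simply they can be defined. In $L$ the basic answers are due to G\"odel and to Miller \cite{Miller}. Harrington \cite{Har} showed that projective well-orders are compatible with a large continuum, and Fischer and Friedman \cite{FF} added one while controlling cardinal characteristics. Building on the latter construction, Bergfalk, Fischer and Switzer proved the following \cite[Main Theorem 1.1]{BFS}. Our purpose is to prove it by simpler means.

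\begin{maintheorem}\label{main}
There is a cardinal preserving forcing extension of $L$ in which $2^{\aleph_0}=\aleph_2$, the reals have a $\Delta^1_3$ well-order, and there are a $\Pi^1_1$ MAD family, a $\Pi^1_1$ ultrafilter base and a $\Pi^1_1$ maximal independent family, each of size $\aleph_1$. In particular $\mathfrak a=\mathfrak u=\mathfrak i=\aleph_1$ in this extension.
\end{maintheorem}

All pointclasses are lightface. The complexities are optimal: an uncountable analytic set has size $2^{\aleph_0}$, and by Mansfield's theorem a $\Sigma^1_2$ well-order makes every real constructible \cite[Theorem 25.39]{Jech}.

The iteration used in \cite{BFS} codes a pair of reals in three steps. It destroys a pattern of stationary sets, localizes this fact to countable models, and codes the outcome into a real with perfect trees. Fusions for the last step must be carried out inside suitable countable levels of a hierarchy $L[Y]$. Each of the three witnesses then receives its own preservation argument inside these levels, followed by its own iteration theorem. The same coding underlies later results such as those of \cite{FM}.

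We use a different coding. Attach to the reals $z$ pairwise almost disjoint sets $A_z\subseteq\omega$, and consider the statement
\begin{center}
\emph{some function vanishing off $A_z$ is captured by no constructible slalom.}
\end{center}
With suitable recursive bounds on the functions and slaloms, this is $\Sigma^1_3$ as it stands. A simple tree forcing makes it true for a given $z$, and a counting argument shows that an iteration of such forcings makes it true for no unintended $z$. The trees carry no coding constraints, so ordinary fusion is available for the whole iteration, and it preserves the witnesses as well.

Most of the tools have a history. Trees with norms, and the homogenization by which they separate slaloms of different shapes, come from Goldstern and Shelah \cite{GS} and Kellner \cite{Kel}, who use them to separate cardinal characteristics. To our knowledge their use as a projective code is new. Our fusion is modelled on Baumgartner and Laver \cite{BL}. Section \ref{sec:sel} follows ideas of Shelah \cite{Sh92}; for related tree forcings see \cite{Sw,FS}. Section \ref{sec:mad} uses the outer hull argument of Guzm\'an, Hru\v s\'ak and T\'ellez \cite{GHT}. The passage from $\Sigma^1_2$ to $\Pi^1_1$ witnesses adapts arguments of T\"ornquist \cite{To}, Brendle, Fischer and Khomskii \cite{BFK}, and Schilhan \cite{Sch}. We prove everything we need from these sources. Beyond the basics of forcing and of $L$, we quote only two textbook results, Facts \ref{cc} and \ref{kondo}.

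The article is arranged as follows. Section \ref{sec:forcing} develops the forcing and adds the well-order. Section \ref{sec:sel} treats ultrafilters and independent families together, and Section \ref{sec:mad} treats MAD families. The Main Theorem is proved in Section \ref{sec:model}, and Section \ref{sec:end} contains remarks and questions.

\section{A Forcing to Add a $\Delta^1_3$ Well-Order}\label{sec:forcing}

We describe the iterand, then fusion for its iterations, then the coding. The ground model $V$ is arbitrary until Subsection \ref{sub:all}.

\subsection{Wide Trees}
Define by recursion on $m$
\[
N_m=\prod_{i<m}f(i),\qquad w(m)=2^{(2m+2)N_m},\qquad f(m)=w(m)^m.
\]
These numbers are chosen so that
\begin{equation}\label{growth}
2^{N_m}\le w(m),\qquad N_m^{2m+2}\le w(m),\qquad f(i)\le N_m\ \text{ for } i<m.
\end{equation}
Let $\T_m$ be the set of $t\in\omega^m$ with $t(i)<f(i)$ for all $i<m$, so that $|\T_m|=N_m$, and let $\T=\bigcup_m\T_m$. For a tree $T$ we write $[T]$ for its set of branches and $T_t$ for the subtree of nodes comparable with $t$. A \emph{slalom} is a sequence $S$ with $S(m)\subseteq f(m)$ and $|S(m)|\le w(m)$ for all $m$. It \emph{captures} $x\in[\T]$ if $x(m)\in S(m)$ for all $m$.

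\begin{definition}
A node of length $m$ in a tree $T\subseteq\T$ is \emph{$k$-wide} if it has at least $w(m)^k$ immediate successors in $T$. For infinite $A\subseteq\omega$, let $\Q_A$ consist of the nonempty trees $T\subseteq\T$ such that every node of $T$ vanishes off $A$ and has, for every $k$, a $k$-wide extension in $T$. The order is inclusion. We say that $T$ is \emph{$k$-wide on $[n,n')$} if every node in $T\cap\T_n$ has a $k$-wide extension in $T$ of length less than $n'$.
\end{definition}

Note that if $T\in\Q_A$ and $k\ge1$, then the length of a $k$-wide node of $T$ lies in $A\setminus k$. Also, $\Q_A$ is closed under finite unions and under passing to $T_t$ for $t\in T$. The generic branch $g\in[\T]$ vanishes off $A$. No ground model slalom captures $g$, because a $2$-wide node of length $m$ has more than $w(m)$ immediate successors.

\subsection{Fusion}
Fix a countable support iteration $\P=\P_\delta$, with $\delta>0$, whose iterands have the form $\Q_{\dot A_\alpha}$. Here $\dot A_\alpha$ is any $\P_\alpha$-name for an infinite subset of $\omega$. We write $G$ for the generic filter and $g_\alpha$ for the branch added at stage $\alpha$. To define a coordinate $q(\alpha)$, we describe its value in $V[G_\alpha]$ under the assumption $q\hook\alpha\in G_\alpha$. We have
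\begin{equation}\label{sep}
r\in G\iff\forall\alpha\ g_\alpha\in[r(\alpha)],\qquad\qquad q\le r\iff q\forces r\in\dot G.
\end{equation}
Both follow from one observation. If $q$ forces $\dot g_\alpha\in[r(\alpha)]$, then $q\hook\alpha$ forces $q(\alpha)\subseteq r(\alpha)$, since otherwise we could extend $q$ to send $g_\alpha$ through a node outside $r(\alpha)$.

A \emph{front} is a finite partial function $\eta$ from $\delta$ to $\omega$. The front with domain $E$ and constant value $n$ is written $(E,n)$. Put
\[
\Sigma_\eta=\prod_{\alpha\in\dom\eta}\T_{\eta(\alpha)},\qquad
g_\eta=\langle g_\alpha\hook\eta(\alpha)\mid\alpha\in\dom\eta\rangle\in\Sigma_\eta.
\]
Let $q\le_\eta p$ mean that $q\le p$ and that, for each $\alpha\in\dom\eta$, the condition $q\hook\alpha$ forces $q(\alpha)$ and $p(\alpha)$ to agree up to and including level $\eta(\alpha)$. This relation is transitive. For $t\in\T$, let $p^{\alpha,t}$ be obtained from $p$ by replacing $p(\alpha)$ with $p(\alpha)_t$ if $t\in p(\alpha)$, and leaving it unchanged otherwise. The cases are distinguished in $V[G_\alpha]$, so $p^{\alpha,t}\hook\alpha=p\hook\alpha$.

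\begin{definition}
A condition $q$ \emph{reads} $D\subseteq\P$ \emph{from} $\eta$ if there is a family $\langle r_\sigma\mid\sigma\in\Sigma_\eta\rangle$ of members of $D$ such that $q\forces r_{\dot g_\eta}\in\dot G$.
\end{definition}

\begin{lemma}[Gluing]\label{glue}
Let $p\in\P$ and $D\subseteq\P$. Let $\eta$ be a nonempty front, $\alpha=\max\dom\eta$, $n=\eta(\alpha)$ and $\zeta=\eta\hook\alpha$. Put
\[
D'=\{a\in\P_\alpha\mid \forall t\in\T_n\ \exists r\in D\ (r\le p^{\alpha,t}\text{ and }a\le r\hook\alpha)\}.
\]
If some $q'\le_\zeta p\hook\alpha$ reads $D'$ from $\zeta$, then some $q\le_\eta p$ reads $D$ from $\eta$.
\end{lemma}

\begin{proof}
Let $\langle a_\tau\mid\tau\in\Sigma_\zeta\rangle$ witness that $q'$ reads $D'$. For each $(\tau,t)\in\Sigma_\zeta\times\T_n=\Sigma_\eta$, choose $r_{\tau,t}\in D$ with $r_{\tau,t}\le p^{\alpha,t}$ and $a_\tau\le r_{\tau,t}\hook\alpha$. Define
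\[
q\hook\alpha=q',\qquad q(\alpha)=\bigcup_{t\in p(\alpha)\cap\T_n}r_{g_\zeta,t}(\alpha),\qquad q(\gamma)=r_{g_\eta}(\gamma)\ \text{ for }\gamma>\alpha.
\]
The support of $q$ is countable, as only finitely many conditions are involved.

If $q'\in G_\alpha$, then $r_{g_\zeta,t}\hook\alpha\in G_\alpha$ for every $t$, so $r_{g_\zeta,t}(\alpha)\subseteq p(\alpha)_t$ for $t\in p(\alpha)\cap\T_n$. Hence $q(\alpha)$ agrees with $p(\alpha)$ up to level $n$, and $q(\alpha)_t=r_{g_\zeta,t}(\alpha)$ for these $t$. By \eqref{sep}, $q$ forces $r_{\dot g_\eta}\in\dot G$. In particular it forces $p\in\dot G$, so $q\le p$, and therefore $q\le_\eta p$.
\end{proof}

From now on, $M$ denotes a countable elementary submodel of a large $H_\theta$ which contains the iteration.

\begin{lemma}\label{read}
If $D$ is dense below $p$, then some $q\le_\eta p$ reads $D$ from $\eta$. If $p,\eta\in M$ and $D\subseteq\P\cap M$ is dense below $p$ in $\P\cap M$, then there is such a $q$ in $M$, whether or not $D\in M$.
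\end{lemma}

\begin{proof}
We use induction on $|\dom\eta|$, for all $\delta$ at once. If $\eta$ is empty, take any $q\le p$ in $D$. Otherwise, by Lemma \ref{glue} and the inductive hypothesis, it suffices to see that $D'$ is dense below $p\hook\alpha$. Given $a\le p\hook\alpha$, go through the finitely many $t\in\T_n$. For each one, choose $r\in D$ below $a^\frown p^{\alpha,t}\hook[\alpha,\delta)$ and replace $a$ by $r\hook\alpha$. The final $a$ is in $D'$.

For the second statement, the same argument shows that $D'\cap M$ is dense below $p\hook\alpha$ in $\P_\alpha\cap M$. The glued condition is built from finitely many elements of $M$, so it can be taken in $M$.
\end{proof}

\begin{corollary}\label{decide}
Let $p\in\P$ and let $\eta$ be a front.
\begin{enumerate}
\item If $p\forces\dot a\in\check B$, there are $q\le_\eta p$ and $h:\Sigma_\eta\to B$ with $q\forces\dot a=h(\dot g_\eta)$.
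\item For all $\alpha<\delta$ and $k,n<\omega$, there are $q\le_\eta p$ and $n'>n$ such that $q\hook\alpha$ forces $q(\alpha)$ to be $k$-wide on $[n,n')$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Lemma \ref{read} to the extensions of $p$ which decide $\dot a$. For (2), apply (1) in $\P_\alpha$ to $p\hook\alpha$, $\eta\hook\alpha$ and a name for the least $n'$ which works for $p(\alpha)$. Take the largest value of $h$, and leave $p\hook[\alpha,\delta)$ unchanged.
\end{proof}

Given $M$, we fix a list $\langle\alpha_k\mid k<\omega\rangle$ of $M\cap\delta$ in which every element appears infinitely often, and put $E_k=\{\alpha_0,\dots,\alpha_k\}$. For $p,q\in\P\cap M$ and $n<n'$, write $(q,n')\sqsubset_k(p,n)$ if
\[
q\le_{(E_k,n)}p\quad\text{and}\quad q\hook\alpha_k\forces\text{``$q(\alpha_k)$ is $k$-wide on $[n,n')$''}.
\]

\begin{lemma}[Fusion]\label{fusion}\leavevmode
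\begin{enumerate}
\item If $p,p'\in M$ and $p'\le_{(E_k,n)}p$, there is $(q,n')\sqsubset_k(p,n)$ with $q\le p'$.
\item If $(p_{k+1},n_{k+1})\sqsubset_k(p_k,n_k)$ for all $k$, then the $p_k$ have a common extension.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Corollary \ref{decide}(2) applied in $M$.

For (2), let $q(\alpha)=\bigcap_kp_k(\alpha)$ for $\alpha\in M$. Off $M$ all the $p_k$ are trivial, and we let $q$ be trivial too. Suppose inductively that $q\hook\alpha$ is a condition extending every $p_k\hook\alpha$, where $\alpha\in M$, and work below it. Whenever $\alpha\in E_k$, the tree $q(\alpha)$ agrees with $p_k(\alpha)$ up to level $n_k$. So $q(\alpha)$ has no terminal nodes, and it is $k$-wide on $[n_k,n_{k+1})$ for each of the infinitely many $k$ with $\alpha_k=\alpha$. Thus $q(\alpha)\in\Q_{A_\alpha}$.
\end{proof}

\begin{corollary}\label{proper}
Let $p\in\P\cap M$, and for $k<\omega$ let $D_k\subseteq\P\cap M$ be dense below $p$ in $\P\cap M$. Then there are $q\le p$ and finite sets $F_k\subseteq D_k$ such that $q$ forces $\dot G$ to meet every $F_k$.

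Consequently $\P$ is proper. Moreover, if $B\in V$ and $h:\omega\to B$ lies in $V[G]$, there is in $V$ a sequence of finite sets $B_k\subseteq B$ with $h(k)\in B_k$ for all $k$.
\end{corollary}

\begin{proof}
Start with $(p_0,n_0)=(p,0)$. By Lemmas \ref{read} and \ref{fusion}(1), choose $(p_{k+1},n_{k+1})\sqsubset_k(p_k,n_k)$ so that $p_{k+1}$ reads $D_k$ from $(E_k,n_k)$. Let $q$ extend all the $p_k$. For properness, let the $D_k$ list the sets $D\cap M$ with $D\in M$ dense. For the last statement, take $\dot h\in M$ and let $D_k$ consist of the conditions in $M$ which decide $\dot h(k)$.
\end{proof}

Taking $\delta=1$, we see that $\Q_A$ is proper in any ground model.

\subsection{Coding with Slaloms}
We know that $g_\alpha$ escapes the slaloms of $V$. The next lemma says that a function can escape them only if its support has infinite intersection with some $A_\alpha$.

\begin{lemma}[Coding Lemma]\label{coding}
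Let $x\in[\T]$ lie in $V[G]$. Suppose that for every $\alpha<\delta$ we have $x(m)=0$ for all but finitely many $m\in A_\alpha$. Then $x$ is captured by a slalom in $V$.
\end{lemma}

\begin{proof}
Let $p_0$ force the hypothesis for $\dot x$, and fix $M$ containing $p_0$ and $\dot x$.

\begin{claim}
Let $p\le p_0$ be in $M$ and let $k\le n$. Then there are $(q,n')\sqsubset_k(p,n)$ and sets $S(m)\subseteq f(m)$, for $n\le m<n'$, such that $|S(m)|\le w(m)$ and $q\forces\dot x(m)\in S(m)$.
\end{claim}

Granting the claim, apply it repeatedly, starting from $(p_0,0)$. The pieces $S(m)$ form a slalom, and Lemma \ref{fusion}(2) gives an extension of $p_0$ forcing that it captures $\dot x$.

It remains to prove the claim. By elementarity we need not keep track of membership in $M$. Put $\alpha=\alpha_k$ and $E=E_k$, and note that $|E\setminus\{\alpha\}|\le k$.

\smallskip\noindent\emph{Step 1: finding wide nodes where $x$ vanishes.}
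By Corollary \ref{decide}(1) there are $q_1\le_{(E,n)}p$ and $j>k$ such that $q_1$ forces $\dot x$ to vanish on $\dot A_\alpha\setminus j$. By Corollary \ref{decide}(2) there are $q_2\le_{(E,n)}q_1$ and $n'>n$ such that $q_2\hook\alpha$ forces $q_2(\alpha)$ to be $j$-wide on $[n,n')$.

\smallskip\noindent\emph{Step 2: reading $x\hook n'$.}
Let $\eta$ be the front with value $n'$ at $\alpha$ and value $n$ on $E\setminus\{\alpha\}$. Take $q_3\le_\eta q_2$ and $h:\Sigma_\eta\to\T_{n'}$ with $q_3\forces\dot x\hook n'=h(\dot g_\eta)$. For $u\in\T_{n'}$ put $C_u=\{h(\sigma)\mid\sigma(\alpha)=u\}$. Then
\[
|C_u|\le N_n^k\qquad\text{and}\qquad q_3\forces\dot x\hook n'\in C_{\dot g_\alpha\hook n'}.
\]

\noindent\emph{Step 3: thinning coordinate $\alpha$.}
Work in $V[G_\alpha]$ with $q_3\hook\alpha\in G_\alpha$. The tree $T=q_3(\alpha)$ agrees with $q_2(\alpha)$ up to level $n'$, so it is $j$-wide on $[n,n')$. For each $t\in T\cap\T_n$, choose a $j$-wide extension $s_t$ of length $m_t<n'$. Then $m_t\in A_\alpha\setminus j$.

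Above each immediate successor of $s_t$ choose one node $u\in T\cap\T_{n'}$, and give $u$ the color $\{y\hook m_t\mid y\in C_u\}$. There are at least $w(m_t)^{k+1}$ chosen nodes and at most $2^{N_{m_t}}\le w(m_t)$ colors. So some set $U_t$ of at least $w(m_t)^k$ chosen nodes is monochromatic. The tree
\[
T'=\bigcup\{T_u\mid t\in T\cap\T_n,\ u\in U_t\}
\]
is a condition, agrees with $T$ up to level $n$, and is $k$-wide on $[n,n')$.

For $n\le m<n'$ put
\[
Y_t(m)=\begin{cases}\{0\}&\text{if }m=m_t,\\ \{y(m)\mid u\in U_t,\ y\in C_u\}&\text{otherwise.}\end{cases}
\]
If $m<m_t$, then $|Y_t(m)|\le N_n^k$ because $U_t$ is monochromatic. If $m>m_t$, then $|Y_t(m)|\le N_n^kN_m$ because $|U_t|\le f(m_t)\le N_m$. Hence $Y(m)=\bigcup_tY_t(m)$ has size at most $N_n^{k+1}N_m$.

\smallskip\noindent\emph{Step 4: returning to $V$.}
By Corollary \ref{decide}(1) in $\P_\alpha$, there is $q'\le_{(E\cap\alpha,n)}q_3\hook\alpha$ which leaves at most $N_n^k$ possible values for the finite sequence $\dot Y$. Let $S(m)$ be the union of the possible values of $\dot Y(m)$. Since $k\le n\le m$, \eqref{growth} gives
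\[
|S(m)|\le N_n^{2k+1}N_m\le N_m^{2m+2}\le w(m).
\]
Let $q$ be $q'$, followed by $\dot T'$ at $\alpha$, followed by $q_3\hook(\alpha,\delta)$. Then $q\le_{(E,n)}p$, and $q\hook\alpha$ forces $q(\alpha)$ to be $k$-wide on $[n,n')$.

Finally, suppose $q\in G$, and let $t=g_\alpha\hook n$ and $u=g_\alpha\hook n'$. Then $u\in U_t$. We have $x\hook n'\in C_u$ by Step 2, and $x(m_t)=0$ by Step 1. Therefore $x(m)\in Y_t(m)\subseteq S(m)$ for $n\le m<n'$.
\end{proof}

\subsection{Assembling the Iteration}\label{sub:all}
We use the following standard fact; see \cite[Section 2]{Ab}.

\begin{fact}[Shelah]\label{cc}
Assume $\CH$. A countable support iteration of length $\delta\le\omega_2$ of proper posets of size at most $\aleph_1$ has the $\aleph_2$-c.c., and it forces $\CH$ if $\delta<\omega_2$.
\end{fact}

Let $V=L$. By induction, Fact \ref{cc} applies to any iteration of posets $\Q_A$ of length at most $\omega_2$. Identify $2^{<\omega}$ recursively with $\omega$, and for $z\in2^\omega$ put $A_z=\{z\hook n\mid n<\omega\}$. These sets are infinite and pairwise almost disjoint. Write $x\oplus y$ for the interleaving of $x,y\in2^\omega$.

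We define $\P_{\omega_2}$ in blocks of length $\omega_1$. At stage $\beta=\omega_1\cdot\gamma$, for $\gamma<\omega_2$, choose names for the following objects of $L[G_\beta]$, where $\CH$ holds:
\begin{itemize}
\item a well-order $\trianglelefteq_\gamma$ of $2^\omega$ which end-extends $\trianglelefteq_{\gamma'}$ for all $\gamma'<\gamma$;
\item a list $\langle z_\alpha\mid\beta\le\alpha<\beta+\omega_1\rangle$ of $\{x\oplus y\mid x\trianglelefteq_\gamma y\}$.
\end{itemize}
At each stage $\alpha$ of the block, force with $\Q_{A_{z_\alpha}}$.

\begin{theorem}\label{wo}
If $G\subseteq\P_{\omega_2}$ is generic over $L$, then cardinals are preserved, and in $L[G]$ we have $2^{\aleph_0}=\aleph_2$ and a $\Delta^1_3$ well-order of the reals.
\end{theorem}

\begin{proof}
By properness and the $\aleph_2$-c.c., cardinals are preserved and every real lies in some $L[G_\alpha]$ with $\alpha<\omega_2$. These models satisfy $\CH$, and $g_\alpha\notin L[G_\alpha]$, so $2^{\aleph_0}=\aleph_2$. The union $\trianglelefteq$ of the orders $\trianglelefteq_\gamma$ well-orders $2^\omega$, and the $z_\alpha$ are exactly the reals $x\oplus y$ with $x\trianglelefteq y$.

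Let $\Phi(z)$ be the statement
\[
\exists b\in[\T]\ \big(b\text{ vanishes off }A_z\ \wedge\ \forall S\,(S\text{ is a slalom in }L\rightarrow\exists m\ b(m)\notin S(m))\big).
\]
As ``$S\in L$'' is $\Sigma^1_2$, the formula $\Phi$ is $\Sigma^1_3$. If $z=z_\alpha$, then $g_\alpha$ witnesses $\Phi(z)$. If $z$ differs from every $z_\alpha$, then $A_z$ is almost disjoint from every $A_{z_\alpha}$, so $\Phi(z)$ fails by Lemma \ref{coding}. Hence
\[
x\trianglelefteq y\iff\Phi(x\oplus y)\iff x=y\ \vee\ \neg\Phi(y\oplus x).\qedhere
\]
\end{proof}

\section{Preservation of Selective Families}\label{sec:sel}

In this section and the next, $\P=\P_\delta$ is again any iteration of posets $\Q_A$. We handle ultrafilters and independent families together, using a version of the familiar description of Ramsey ultrafilters by trees.

\begin{definition}
Let $\calH\subseteq[\omega]^\omega$ be nonempty. A set $X\subseteq\omega$ is \emph{$\calH$-dense} if it meets every member of $\calH$. A nonempty tree $R\subseteq\omega^{<\omega}$ is \emph{$\calH$-dense} if $\{m\mid s^\frown m\in R\}$ is $\calH$-dense for every $s\in R$. We call $\calH$ \emph{selective} if the $\calH$-dense sets are closed under finite intersections and every $\calH$-dense tree has a branch with $\calH$-dense range.
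\end{definition}

\begin{theorem}\label{selective}
If $\calH$ is selective in $V$, then every $\calH$-dense set in $V[G]$ includes an $\calH$-dense set from $V$.
\end{theorem}

\begin{proof}
We prove this by induction on $\delta$, together with the following statement.
\begin{itemize}
\item[$(\dagger)$] If $p$ forces $\dot X$ to be $\calH$-dense, then for every front $\eta$ the set
\[
Z(p,\eta,\dot X)=\{m\mid\exists q\le_\eta p\ \ q\forces m\in\dot X\}
\]
is $\calH$-dense.
\end{itemize}
Both assertions are trivial for $\delta=0$, so let $\delta>0$.

We begin with $(\dagger)$. If $\eta$ is empty, then $p$ forces $\dot X\subseteq Z(p,\eta,\dot X)$, which suffices. Otherwise let $\alpha$, $n$ and $\zeta$ be as in Lemma \ref{glue}. In $V[G_\alpha]$, with $p\hook\alpha\in G_\alpha$, define for $t\in\T_n$
\[
X_t=\{m\mid\exists r\le p^{\alpha,t}\ (r\hook\alpha\in G_\alpha\text{ and }r\forces m\in\dot X)\}.
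\]
For $H\in\calH$, the conditions forcing some particular $m\in H$ into $\dot X$ are dense below $p^{\alpha,t}$. Their restrictions to $\alpha$ are therefore dense below $p\hook\alpha$, and so $X_t$ meets $H$. By the theorem for $\P_\alpha$, each $X_t$ includes an $\calH$-dense set from $V$. Hence $Y=\bigcap_{t\in\T_n}X_t$ is $\calH$-dense. By $(\dagger)$ for $\P_\alpha$, so is $Z(p\hook\alpha,\zeta,\dot Y)$.

It now suffices to show that $Z(p\hook\alpha,\zeta,\dot Y)\subseteq Z(p,\eta,\dot X)$. Let $q'\le_\zeta p\hook\alpha$ force $m\in\dot Y$, and let $D=\{r\mid r\forces m\in\dot X\}$. By the definition of $Y$, the set $D'$ of Lemma \ref{glue} is dense below $q'$. By Lemma \ref{read}, some $q''\le_\zeta q'$ reads $D'$ from $\zeta$. By Lemma \ref{glue}, some $q\le_\eta p$ reads $D$ from $\eta$, and this $q$ forces $m\in\dot X$. This proves $(\dagger)$.

Now let $p$ force $\dot X$ to be $\calH$-dense, and fix $M$ containing $p$ and $\dot X$. We build a tree $R$ and pairs $(p_s,n_s)$ for $s\in R$, starting with $(p_\emptyset,n_\emptyset)=(p,0)$. Given $s\in R$ of length $k$, put $s^\frown m$ into $R$ exactly when $m\in Z(p_s,(E_k,n_s),\dot X)$. For such $m$, use elementarity and Lemma \ref{fusion}(1) to choose
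\[
(p_{s^\frown m},n_{s^\frown m})\sqsubset_k(p_s,n_s)\quad\text{with}\quad p_{s^\frown m}\forces m\in\dot X.
\]
By $(\dagger)$ the tree $R$ is $\calH$-dense, so it has a branch $b\in V$ with $\calH$-dense range. By Lemma \ref{fusion}(2) the conditions $p_{b\hook k}$ have a common extension, and it forces $\ran b\subseteq\dot X$.
\end{proof}

A \emph{cell} of a family $\calI\subseteq[\omega]^\omega$ is a set $\bigcap F\setminus\bigcup F'$, where $F$ and $F'$ are disjoint finite subsets of $\calI$ and $\bigcap\emptyset=\omega$. The family is \emph{independent} if all its cells are infinite.

\begin{lemma}\label{build}
Assume $V=L$.
\begin{enumerate}
\item There is a nonprincipal ultrafilter $\calU$ which is selective.
\item There is an infinite independent family $\calI$ whose set $\calH$ of cells is selective, and such that every $\calH$-dense set includes a member of $\calI$.
\end{enumerate}
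\end{lemma}

\begin{proof}
List the nonempty subtrees of $\omega^{<\omega}$ as $\langle R_\xi\mid\xi<\omega_1\rangle$ in the order $<_L$. If $\calH$ is countable, every $\calH$-dense tree has a branch with $\calH$-dense range: choose its $i$th term in the $i$th member of $\calH$. In both recursions below we take unions at limits, and we do nothing at stage $\xi$ if $R_\xi$ is not dense for the current family.

(1) Let $\calU_0$ consist of the cofinite sets. If $R_\xi$ is $\calU_\xi$-dense, add to $\calU_\xi$ the range of a branch with $\calU_\xi$-dense range, and close under finite intersections. Each $\calU_\xi$ is then a countable filter base of infinite sets. Let $\calU$ be the filter generated by their union.

A $\calU$-dense tree was already dense at its own stage, so it has a branch with range in $\calU$. Applying this to the trees $X^{<\omega}$, we see that the $\calU$-dense sets are exactly the members of $\calU$. So $\calU$ is an ultrafilter, and it is selective.

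(2) Let $\calI_0$ be a countably infinite independent family, and write $\calH_\xi$ for the set of cells of $\calI_\xi$. If $R_\xi$ is $\calH_\xi$-dense, let $X$ be the range of a branch with $\calH_\xi$-dense range. Every cell includes infinitely many disjoint cells, so $X$ has infinite intersection with each of the countably many cells. We may therefore choose pairwise disjoint sets $X_a\subseteq X$, for $a\in[\omega]^{<\omega}$, each with the same property. Put $C_i=\bigcup\{X_a\mid i\in a\}$. Every cell of $\{C_i\mid i<\omega\}$ includes some $X_a$. So the $C_i$ are distinct and new, and $\calI_{\xi+1}=\calI_\xi\cup\{C_i\mid i<\omega\}$ is independent. Let $\calI=\bigcup_\xi\calI_\xi$.

As before, every $\calH$-dense tree has a branch whose range includes infinitely many members of $\calI$. Considering $X^{<\omega}$, we see that every $\calH$-dense set $X$ includes infinitely many members of $\calI$. Conversely, if $X$ includes infinitely many members of $\calI$, then every cell includes a cell contained in $X$. Such an $X$ is $\calH$-dense, and so is its intersection with any $\calH$-dense set. Thus $\calH$ is selective.
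\end{proof}

\begin{corollary}\label{ui}
Let $V=L$, and let $\calU$ and $\calI$ be as in Lemma \ref{build}. The following hold in $L[G]$.
\begin{enumerate}
\item Every subset of $\omega$ includes or is disjoint from a cell of $\calI$.
\item Every $c:[\omega]^2\to2$ is constant on $[U]^2$ for some $U\in\calU$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate from Theorem \ref{selective} and Lemma \ref{build}(2).

For (2), Theorem \ref{selective} shows that every subset of $\omega$ includes or is disjoint from a member of $\calU$. So for each $m$ there are $i_m<2$ and $U_m\in\calU$, with $\min U_m>m$, such that $c(\{m,l\})=i_m$ for all $l\in U_m$. There is also $W\in\calU$ on which $m\mapsto i_m$ is constant.

By Corollary \ref{proper}, there is in $L$ a sequence of finite sets $B_m\subseteq\calU$ with $U_m\in B_m$. Replacing $U_m$ by $\bigcap B_m$, we may assume that $\langle U_m\mid m<\omega\rangle\in L$. The finite sequences $s$ with $s(j)\in W\cap\bigcap_{i<j}U_{s(i)}$ for all $j<|s|$ form a $\calU$-dense tree in $L$. It has a branch with range $U\in\calU$, and $c$ is constant on $[U]^2$.
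\end{proof}

\section{Preservation of Tight MAD Families}\label{sec:mad}

Let $\calA$ be an infinite almost disjoint family. A set is \emph{positive} for $\calA$ if it is not almost covered by finitely many members of $\calA$. The family is \emph{tight} if for every countable collection of positive sets, some non-positive set has infinite intersection with all of them. A tight family is maximal, since an infinite set almost disjoint from all its members would be positive and would have finite intersection with every non-positive set.

\begin{theorem}\label{tight}
If $\calA$ is tight in $V$, then it is tight in $V[G]$.
\end{theorem}

\begin{proof}
Let $p$ force that each $\dot X_i$, $i<\omega$, is positive, and fix $M$ containing $p$ and these names. Choose a non-positive $B$ which has infinite intersection with every positive set in $M$. For $r\le p$ in $M$, the set $\{m\mid\exists r'\le r\ \ r'\forces m\in\dot X_i\}$ belongs to $M$. It is positive, because $r$ forces it to include $\dot X_i$. Hence each of the sets
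\[
D_{i,l}=\{r\in\P\cap M\mid\exists m\in B\setminus l\ \ r\forces m\in\dot X_i\}\qquad(i,l<\omega)
\]
is dense below $p$ in $\P\cap M$. By Corollary \ref{proper}, some $q\le p$ forces $\dot G$ to meet them all. So $q$ forces every $B\cap\dot X_i$ to be infinite.
\end{proof}

\begin{lemma}\label{buildmad}
If $V=L$, there is a tight almost disjoint family $\calA$.
\end{lemma}

\begin{proof}
Start with a partition of $\omega$ into infinitely many infinite sets, and take unions at limits. At stage $\xi<\omega_1$, let $\{B_l\mid l<\omega\}$ be the family built so far, and consider the $\xi$th countable sequence of subsets of $\omega$ in the order $<_L$. Let $\langle Y_l\mid l<\omega\rangle$ list $\omega$ and those terms of the sequence which are currently positive, each infinitely often. Choose increasing $m_l\in Y_l\setminus(B_0\cup\dots\cup B_l)$, and add $\{m_l\mid l<\omega\}$ to the family. A set positive for the final family is positive at every stage, so the final family is tight.
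\end{proof}

\section{Coanalytic Witnesses and the Model}\label{sec:model}

Let $G\subseteq\P_{\omega_2}$ be generic over $L$, for the iteration of Subsection \ref{sub:all}. Let $\calU,\calI,\calA\in L$ be the families of Lemmas \ref{build} and \ref{buildmad}, built by making the $<_L$-least choice at every step.

\begin{lemma}\label{sigma}
The families $\calU$, $\calI$ and $\calA$ are $\Sigma^1_2$ in $L[G]$.
\end{lemma}

\begin{proof}
This is G\"odel's argument; see \cite[Chapter 25]{Jech}. The objects chosen in the three recursions are hereditarily countable, and the requirements on them are absolute for transitive models of $\ZF^-$. Each $L_\gamma$ is an initial segment of $<_L$. So an $L_\gamma\models\ZF^-$ is correct about which of its elements are initial parts of a given recursion. Hence $X$ belongs to the corresponding family if and only if some countable $L_\gamma\models\ZF^-$ contains $X$ and sees an initial part of the recursion which puts $X$ into the family. This is a $\Sigma^1_2$ condition.
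\end{proof}

We also need the following consequence of $\Pi^1_1$ uniformization \cite[4E.4]{Mos}.

\begin{fact}[Kond\^o, Addison]\label{kondo}
Every $\Sigma^1_2$ subset of $\mathcal P(\omega)$ is the domain of a function into $2^\omega$ whose graph is $\Pi^1_1$.
\end{fact}

\begin{proof}[Proof of Main Theorem \ref{main}]
Work in $L[G]$. By Theorem \ref{wo}, only the three witnesses remain to be found. Fix functions as in Fact \ref{kondo} for the three families, and write $y_X$ for the value of the relevant function at $X$. We modify each $X$ so that it records $y_X$. The new families live on countable sets which we identify recursively with $\omega$.

\smallskip\noindent\emph{The MAD family.}
For $A=\{a_0<a_1<\cdots\}\in\calA$ and $i<2$, put
\[
A^i=\{(a_j,\ (y_A(j)+i)\bmod 2)\mid j<\omega\}\subseteq\omega\times2.
\]
The sets $A^0$ and $A^1$ partition $A\times2$. So the sets $A^i$ form an almost disjoint family, and a subset of $\omega\times2$ is positive for it exactly when its projection is positive for $\calA$. By Theorem \ref{tight}, $\calA$ is tight. If $B$ witnesses this for the projections of countably many positive sets, then $B\times2$ is a witness for the sets themselves. So the new family is tight, and hence maximal.

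\smallskip\noindent\emph{The ultrafilter base.}
For $U=\{u_0<u_1<\cdots\}\in\calU$, put
\[
U^*=[U]^2\setminus\{\{u_0,u_{j+2}\}\mid y_U(j)=0\}.
\]
By Corollary \ref{ui}(2), the sets $[U]^2$ form a base for a nonprincipal ultrafilter on $[\omega]^2$. Since $[U\setminus\{u_0\}]^2\subseteq U^*\subseteq[U]^2$, the sets $U^*$ form a base for the same ultrafilter. Note that $U=\bigcup U^*$.

\smallskip\noindent\emph{The independent family.}
For $C\in\calI$ with characteristic function $\chi_C$, define a subset of the disjoint union $\omega\sqcup2^{<\omega}$ by
\[
C^*=C\sqcup\{(\chi_C\oplus y_C)\hook l\mid l<\omega\}.
\]
The sets $C^*$ form an independent family, because their traces on $\omega$ do. Let $Z\subseteq\omega\sqcup2^{<\omega}$. By Corollary \ref{ui}(1), some cell of $\calI$ is included in $Z$ or disjoint from $Z$. Intersect it with two further members of $\calI$. The corresponding cell of the new family has finite trace on $2^{<\omega}$, so it is almost included in $Z$ or almost disjoint from $Z$. Thus the new family is maximal.

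\smallskip
In each case the map sending a pair $(X,y)$ to the modified set is injective, with arithmetical range and arithmetical inverse; for the MAD family there are two such maps. A set belongs to the new family exactly when it lies in the range of such a map and its preimage lies in the $\Pi^1_1$ graph of $X\mapsto y_X$. So all three families are $\Pi^1_1$. They have size at most $\aleph_1$, because $\calA,\calU,\calI\subseteq L$. Since $\mathfrak a$, $\mathfrak u$ and $\mathfrak i$ are uncountable, each family has size exactly $\aleph_1$.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:end}

Theorems \ref{selective} and \ref{tight} apply to all selective and all tight families of the ground model. In contrast with \cite{BFS}, definability plays no part in the preservation arguments and enters only in Section \ref{sec:model}.

Our model differs from that of \cite{BFS} in respects on which the Main Theorem is silent. Our iteration lacks the Sacks property, by design. Our coanalytic base generates the Fubini square of a Ramsey ultrafilter, while theirs generates a P-point. The construction of \cite{FF} also allows further proper posets to be inserted. This is used in \cite[Main Theorem 1.2]{BFS} to obtain three variants in which one or both of $\mathfrak i$ and $\mathfrak u$ equal $\aleph_2$. Lemma \ref{coding} depends on the form of the iterands, and we do not reprove those variants.

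\begin{question}
Which other proper posets can be inserted into the iteration without affecting Lemma \ref{coding}? Does coding with slaloms yield a $\Delta^1_3$ well-order together with $\mathfrak u<\mathfrak i$, or with $\mathfrak i<\mathfrak u$?
\end{question}

The trees used here also work well in countable support products \cite{GS,Kel}, which can make the continuum large. This suggests the following form of a question from \cite{BFS}.

\begin{question}
Can coding with slaloms be combined with products to prove the Main Theorem with $2^{\aleph_0}>\aleph_2$?
\end{question}

\end{document}
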